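# Feedback arc sets and sparse cuts in digraphs without short cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Digraphs are finite and have no loops or parallel edges. A digraph $G$ on $n$ vertices is *$r$-free* if it has no directed cycle of length at most $r$. Let $\beta(G)$ be the least number of edges whose deletion makes $G$ acyclic. Let $\gamma(G)$ be the number of non-edges, that is, unordered nonadjacent pairs.

Sullivan [7] conjectured that every $r$-free digraph with $r\ge3$ satisfies
$$\beta\le \frac{2\gamma}{(r+1)(r-2)},$$
which is an equality for the directed $(r+1)$-cycle. The case $r=3$ is the Chudnovsky–Seymour–Sullivan conjecture [2].

**Previous results.**

- Fox, Keevash and Sudakov [4] proved $\beta\le800\gamma/r^2$ and $\beta\le25n^2/r^2$. They remarked that $25$ can be replaced by $8+o(1)$.
- A talk of Golowich [5] announced, as I recall it, $\beta\le229\gamma/(r-2)^2$. I have not verified this figure.
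- Liang and Xu [6] proved $\beta\le\gamma/(r-2)$ for $r\geq4$.
- For $r=3$, the bound $\beta\le\gamma$ of [2] was improved to $0.88\gamma$ in [3] and to $0.8616\gamma$ in [1]. A paper of September 2026 [8] lists the latter as the best known.

**New results.**

**Theorem 1.** For every $\varepsilon>0$ and all sufficiently large $r$, every $r$-free digraph satisfies
$$\beta(G)\le(4+\varepsilon)\,\gamma(G)/r^2 .$$
In particular, $\beta(G)\le(2+\varepsilon)n^2/r^2$.

This is within a factor $2+o(1)$ of Sullivan's conjecture. It follows from an asymptotically sharp theorem on cuts. A *cut* is a nonempty proper subset $S\subset V(G)$. Write $e(S)$ for the number of edges from $S$ to its complement $\bar S$, and $\gamma(S,\bar S)$ for the number of non-edges between them.

**Theorem 2.** For every $\varepsilon>0$ and all sufficiently large $r$, every $r$-free digraph with $n\geq2$ has a cut with
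$$r^2e(S)\le4\gamma(S,\bar S)+\varepsilon|S||\bar S| .$$

The constant $4$ is best possible, even if $\gamma(S,\bar S)$ is replaced by $|S||\bar S|$. Indeed, every cut of the directed $(r+1)$-cycle has $e(S)\ge1$ and $|S||\bar S|\le(r+1)^2/4$.

A separate argument improves the bound for $r=3$.

**Theorem 3.** Every $3$-free digraph satisfies $\beta(G)\le\frac{2\sqrt{10}-4}{3}\gamma(G)\le0.775\,\gamma(G)$.

Neither conjecture is settled here, and Theorem 1 gives nothing for small $r$.

**Method.** As in [2, 4], we use the recursion
$$\beta(G)\le\beta(G[S])+\beta(G[\bar S])+e(S).\tag{1}$$
To prove Theorem 2, we build a directed metric in which wide parts of $G$ are short (Section 3). We show that a nearly shortest cycle in this metric has many vertices close to it (Section 4). We then cut that cycle at random (Sections 5 and 6). Cutting along level sets of a metric is a standard idea, familiar from the work of Leighton and Rao.

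Throughout, $\operatorname{dist}$ is the usual directed distance and $z_+=\max(z,0)$.

## 2. Theorem 2 implies Theorem 1

The next lemma, and the quadratic correction in the induction after it, are adapted from [4].

**Lemma 4.** Let $G$ be $r$-free with $n>r\ge20$ and $\gamma=\alpha n^2$, where $\alpha\le1/100$. Then some cut has $r^2e(S)\le3000\alpha^2|S||\bar S|$.

*Proof.* If $k$ vertices have outdegree below $n/20$, then $\binom k2-\gamma\le kn/20$, so $k<n/4$. The same holds for indegrees. At most $n/2$ vertices have more than $4\alpha n$ non-neighbours. Choose a vertex $v$ in none of these three classes.

The vertices at distance $2,\dots,r-1$ from $v$ are non-neighbours of $v$. So two consecutive layers $j,j+1$ in this range contain at most $16\alpha n/r$ vertices in total. The ball $S$ of radius $j$ about $v$ has $e(S)\le64\alpha^2n^2/r^2$. It separates $N^+(v)$ from $N^-(v)$, so $|S||\bar S|\ge n^2/40$. ∎

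Fix $0<\alpha_0\le1/100$, and take $r\geq20$ large enough for Theorem 2 with $\varepsilon=3000\alpha_0^2$. We prove by induction on $n$ that
$$r^2\beta\le4\gamma+1500\big(2(\alpha_0-a)\gamma+a^2n^2\big)\qquad\text{for all }a\in[0,\alpha_0].$$
If $n\le r$, then $G$ is acyclic. Otherwise it suffices to treat $a=\min(\alpha_0,\gamma/n^2)$, which minimises the right side. By Theorem 2 or Lemma 4, some cut has
$$r^2e(S)\le4\gamma(S,\bar S)+3000a^2|S||\bar S|.$$
Apply the induction hypothesis to $G[S]$ and $G[\bar S]$ with this $a$, and use (1). This completes the induction.

Taking $a=0$ gives $r^2\beta\le(4+3000\alpha_0)\gamma$, which proves Theorem 1.

## 3. A metric and a random walk

In Sections 3–6, $\varepsilon$ is fixed, $r\to\infty$, and all estimates are uniform in $G$. Put
$$\eta=r^{-1/2},\qquad\zeta=2r^{-1/5},\qquad\delta=2r^{-1/20},\qquad K=\ln r .$$
Suppose $G$ is a counterexample to Theorem 2. Then
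$$r^2e(S)>\varepsilon|S||\bar S|\quad\text{for every cut.}\tag{2}$$
So $G$ is strongly connected, and all indegrees and outdegrees are at least $\varepsilon n/(2r^2)$.

### The metric

Given $\Lambda>0$, call $\phi:V(G)\to\mathbb R$ *admissible* if, for every vertex $v$,
$$\phi(v)-\phi(u)\le\eta\quad\text{for all }u\in N^-(v),\qquad\sum_{u\in N^-(v)}(\phi(v)-\phi(u))_+\le\Lambda .$$
Such a function satisfies
$$\int e(\{\phi\le\theta\})\,d\theta\le\Lambda n.\tag{3}$$

Let $D(p,q)$ be the maximum of $\phi(q)-\phi(p)$ over admissible $\phi$. Then $D$ satisfies the triangle inequality, and $D(p,q)>0$ for $p\ne q$. Admissibility is preserved by adding constants and by taking pointwise maxima. Hence $D(p,\cdot)$ is admissible.

The function $D$ is nondecreasing in $\Lambda$ and $D/\Lambda$ is nonincreasing, so $D$ is continuous in $\Lambda$. It tends to $0$ with $\Lambda$, and equals $\eta\operatorname{dist}$ when $\Lambda\geq\eta n$. Since $\eta r>1$, we can fix $\Lambda$ so that
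$$\min_{p\ne q}\big(D(p,q)+D(q,p)\big)=1.\tag{4}$$

By (4), $D(p,\cdot)$ is at least $1-\eta$ on $N^-(p)$, while it is at most $\eta$ on $N^+(p)$. Thus (2) and (3) give $\Lambda n\ge(1-2\eta)\varepsilon^2n^2/(4r^4)$. In particular, $\Lambda\ge n/r^5$.

### The walk

Fix $p$ and let $\phi=D(p,\cdot)$. At each $v\ne p$ one of the admissibility constraints is tight, since otherwise we could increase $\phi(v)$. Define a step from $v$ to an in-neighbour $u$, with a *price* $\pi(v)$, as follows.

- If some $u\in N^-(v)$ has $\phi(v)-\phi(u)=\eta$, move to a fixed such $u$ at price $\eta$. This is a *forced* step.
- Otherwise, move to a uniformly random element of $U=\{u\in N^-(v):\phi(u)<\phi(v)\}$ at price $\Lambda/|U|$. This is a *random* step. Tightness gives $|U|\ge\Lambda/\eta\ge n/r^5$.

In both cases $r^{-5}\le\pi(v)\le\eta$ and $\phi(v)=\pi(v)+\mathbb E\phi(u)$. Also, for every admissible $\psi$ and every vertex set $Z$,
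$$\mathbb E(\psi(v)-\psi(u))_+\le\pi(v),\qquad\Pr(u\in Z)\le\pi(v)\Big(\frac1\eta+\frac{|Z|}\Lambda\Big).\tag{5}$$

The *backward walk from $q$ to $p$* is the sequence $X_0=q,X_1,\dots$ obtained by repeating these steps. On reaching $p$ it stays there at no price. Let $\tau_k$ be the total price of the first $k$ steps. Then $\phi(X_k)+\tau_k$ is a martingale. So the expected number of steps to reach $p$ is at most $r^5D(p,q)$, and $\mathbb E\tau_\infty=D(p,q)$.

**Lemma 5.** If $D(p,q)\le1$, then with probability at least $1-2/r$,
$$D(X_k,X_j)\le(1+\zeta)(\tau_k-\tau_j)+\zeta\qquad\text{for all }j\le k.\tag{6}$$

*Proof.* Put $s=r^{1/4}$. In one step, the decrease $\xi$ of an admissible function is at most $\eta$. By (5) and convexity,
$$\mathbb Ee^{s\xi}\le1+\pi(v)\frac{e^{s\eta}-1}{\eta}\le e^{s(1+\zeta)\pi(v)}.$$
Hence, for a fixed vertex $z$ and fixed $j<k$, Markov's inequality bounds the probability of the event
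$$D(z,X_j)-D(z,X_{k-1})>(1+\zeta)(\tau_{k-1}-\tau_j)+r^{-1/5}$$
by $\exp(-r^{1/20})$.

Given the first $k-1$ steps, the probability that step $k$ is a random step landing at $z$ is at most $r^5/n$. Sum over $z$ and over $j<k\le r^6$. With probability at least $1-r^{17}\exp(-r^{1/20})\geq1-1/r$, the displayed event never occurs with step $k$ random and $z=X_k$.

With probability at least $1-1/r$, the walk reaches $p$ within $r^6$ steps. Suppose both of these good events hold. Since $D(X_k,X_{k-1})\le\eta$, inequality (6) holds whenever step $k$ is random. If step $k$ is forced, (6) follows from the case $k-1$ by the triangle inequality. ∎

## 4. A thick cycle

Let $\mathbb T=\mathbb R/\mathbb Z$. Write $\{t\}$ for the fractional part of $t$, and $\|t\|$ for its distance to the nearest integer. For subsets of $\mathbb T$, $|\cdot|$ denotes Lebesgue measure. Put $L=\Lambda r^2$.

**Proposition 6.** There exist

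- a partition of $\mathbb T$ into finitely many arcs $P_i$, and pairwise disjoint vertex sets $T_i$;
- admissible functions $a_t$ for $t\in\mathbb T$, depending only on the arc containing $t$;
- weights $w:V(G)\to[0,1]$ supported on $T=\bigcup T_i$, with total $W>0$;
- a probability measure $\mu$ on $\mathbb T$ with density $f$, where $1/K\le f\le2K^2$;

such that the following hold.

**(a)** If $z\in T_i$, $s\in P_i$ and $\|s-t\|>\delta$, then $|a_t(z)-\{s-t\}|\le\delta$.

**(b)** $\sum_i|w(T_i)/W-\mu(P_i)|=o(1)$.

**(c)** The number $R=(\int\sqrt f)^{-2}\geq1$ satisfies $L\le(1+o(1))W/R$.

*Proof.* **Step 1: a nearly shortest cycle.** Take $p,q$ attaining (4). By Markov's inequality, a backward walk has price at most $1+\zeta$ times its expectation with probability at least $\zeta/2>2/r$. So we can choose backward walks from $q$ to $p$ and from $p$ to $q$ that satisfy (6) and have total price at most $1+\zeta$. Reversing them gives a closed directed walk starting at $p$.

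Put $h=\lceil r^{9/10}\rceil$. Mark the following $O(r^{1/10})$ positions on the closed walk:

- the endpoints $p,q$ of the two walks;
- enough positions that consecutive marks are separated by price $O(r^{-1/10})$;
- for each $j\le r/h$, the first vertex $z$ with $\operatorname{dist}(p,z)=jh$.

The last kind exist because the walk contains an in-neighbour of $p$, which has distance at least $r$ from $p$.

List the marked vertices cyclically as $c_0,c_1,\dots$, omitting consecutive repetitions. Put
$$\Delta_i=D(c_i,c_{i+1}),\qquad d_i=\min\big(h,\operatorname{dist}(c_i,c_{i+1})\big).$$
By (4), (6) and the triangle inequality for $\min(h,\operatorname{dist})$,
$$\Delta_i=O(r^{-1/10}),\qquad1\le\sum\Delta_i\le1+O(r^{-1/10}),\qquad\sum d_i\ge r-h.$$
Partition $\mathbb T$ into consecutive arcs $P_i=[t_i,t_{i+1})$ of lengths $\ell_i=\Delta_i/\sum_j\Delta_j$. Define $a_t=D(c_i,\cdot)$ for $t\in P_i$, and
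$$T_i=\{z\ne c_{i+1}:\ D(c_i,z)\le\delta/2,\ D(z,c_{i+1})\le\delta/2\}.$$

For $z\in T_i$ and any $j$, (4) gives
$$1\le\delta/2+D(c_{i+1},c_j)+D(c_j,z).\tag{7}$$
If $z\in T_i\cap T_j$ with $i\ne j$, adding (7) to its counterpart with $i,j$ exchanged gives $2\le1+o(1)$. So the $T_i$ are disjoint. The triangle inequality and (7) also give
$$\big|D(c_j,z)-\{t_i-t_j\}\big|\le\delta/2+O(r^{-1/10})\qquad(z\in T_i),\tag{8}$$
which implies (a).

**Step 2: the sets $T_i$ are large.** Run the backward walk from $c_{i+1}$ to $c_i$. With probability $1-o(1)$ it satisfies (6) and has price at most $\delta/4$. In that case all its vertices other than $c_{i+1}$ lie in $T_i$.

A step decreases $\operatorname{dist}(c_i,\cdot)$ by at most one. For $0\le j<d_i$, let *phase $j$* consist of the steps taken while the least value of $\operatorname{dist}(c_i,\cdot)$ seen so far is $j+1$. With probability $1-o(1)$, phase $j$ ends in the set
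$$Z_j=\{z\in T_i:\operatorname{dist}(c_i,z)=j\}.$$
By (5), its expected price is therefore at least $(1-o(1))/(1/\eta+|Z_j|/\Lambda)$.

These expected prices sum to at most $\Delta_i$. By Cauchy–Schwarz, there is a number $\kappa=1-o(1)$, with $\kappa\le1$, such that
$$\kappa d_i^2\le\ell_i\big(d_i/\eta+|T_i|/\Lambda\big)\quad\text{for all }i.$$
Setting $\sigma_i=(\kappa d_i-\ell_i/\eta)_+/r$, we obtain
$$|T_i|\ge L\sigma_i^2/\ell_i,\qquad\sum\sigma_i\ge1-o(1),\qquad\sigma_i=O(r^{-1/10}).\tag{9}$$

**Step 3: bounding the density.** Call $i$ *heavy* if $\sigma_i>K\ell_i$. For such $i$ we have $|T_i|\ge LK\sigma_i$.

Suppose the heavy indices have total $\sigma$-mass at least $K^{-1/2}$. At least half of this mass comes from indices with $t_i$ in a single half-circle. Choose $t_j$ in that half-circle so that its heavy indices before $j$, and those from $j$ onwards, each have mass at least $K^{-1/2}/5$.

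By (8), the values of $D(c_j,\cdot)$ on the two corresponding unions of sets $T_i$ are separated by a gap of at least $1/2-2\delta$. By (3), there is a cut with $r^2e(S)\le3Ln$ and with both sides of size at least $L\sqrt K/5$. Then $|S||\bar S|\ge Ln\sqrt K/10$, contradicting (2).

So the heavy indices have mass $o(1)$. Give their sets weight zero. For every other $i$, spread weight $L\sigma_i^2/\ell_i$ evenly over $T_i$. By (9), $w\le1$ and
$$\sum_i\sqrt{w(T_i)\ell_i}\ge(1-o(1))\sqrt L .$$
In particular, $W\ge(1-o(1))L$. Let $\mu$ be uniform on each $P_i$, with
$$\mu(P_i)=(1-1/K)\,w(T_i)/W+\ell_i/K .$$
The bounds on $f$, and properties (b) and (c), follow. ∎

## 5. Two random cuts

For distinct $b,x\in\mathbb T$, let $A(b,x)$ be the positively oriented open arc from $b$ to $x$. Abbreviate $A=A(b,x)$ and $B=A(x,b)$. For an arc $J$, let $J^\circ$ consist of its points at distance more than $2\delta$ from both ends. Define
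$$S(b,x)=\{u:a_b(u)\le\{x-b\}\}.$$

In both of the following schemes, $x$ is Lebesgue-uniform in $\mathbb T$, a number $m$ is chosen independently of $x$, and $b$ is determined by $\mu(B)=m$.

**Scheme 1.** Take $m=1/2$. Put
$$F(u)=a_b(u)-\{x-b\}+\big|\{t:u\notin S(t,x)\}\big| .$$
Choose $\theta$ uniformly in $(4\delta,1-4\delta)$, and let $S=\{F\le\theta\}$.

**Scheme 2.** Take $m$ uniform in $[1/6,5/6]$, and let $S=S(b,x)$.

### Where the vertices go

Let $I^-(v)$ be the union of the arcs $P_i$ for which $T_i$ contains $v$ or an in-neighbour of $v$. Define $I^+(v)$ in the same way using out-neighbours.

**Lemma 7.** The following hold for every set $S=S(b,x)$, and for the set $S$ of Scheme 1.

1. If $I^-(v)$ meets $A^\circ$, then $v\in S$.
2. If $I^+(v)$ meets $B^\circ$, then $v$ and all its in-neighbours lie outside $S$.

*Proof.* Let $s\in I^-(v)\cap A^\circ$. By (a) and admissibility, $a_b(v)\le\{s-b\}+2\delta<\{x-b\}$, so $v\in S(b,x)$. The same argument gives $v\in S(t,x)$ for all $t\in A(x,s)$ with $\|t-s\|>2\delta$. Hence
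$$F(v)\le\{s-b\}-\{x-b\}+\{x-s\}+4\delta=4\delta .$$

Now let $s\in I^+(v)\cap B^\circ$ and $u\in\{v\}\cup N^-(v)$. Then $a_b(u)\ge\{s-b\}-2\delta>\{x-b\}$, so $u\notin S(b,x)$. Likewise $u\notin S(t,x)$ for all $t\in A(s,x)$ with $\|t-s\|>2\delta$. Hence
$$F(u)\ge\{s-b\}-\{x-b\}+\{x-s\}-4\delta=1-4\delta .\qquad∎$$

By (b), in both schemes $w(S)=(1-m+o(1))W$ and $w(\bar S)=(m+o(1))W$. So $S$ is a cut with $|S||\bar S|\ge Wn/14$. To reach a contradiction, it now suffices to find a mixture of the two schemes with
$$\mathbb E\big[4\gamma(S,\bar S)-r^2e(S)\big]\ge-o(Wn).\tag{10}$$

### Costs and gains

Let $\operatorname{cost}(v)$ be the expected number of edges from $S$ to $\bar S$ with head $v$, divided by $\Lambda$. Let $\operatorname{gain}(v)$ be the expected weight of the non-neighbours of $v$ on the other side of the cut, divided by $W$. Subscripts indicate the scheme.

Call $(b,x)$ *active for $v$* if neither hypothesis in Lemma 7 holds. An edge into $v$ can be cut only if $(b,x)$ is active. We claim that
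$$\operatorname{cost}_1(v)\le|X|+|X'|+o(1),\qquad\operatorname{cost}_2(v)\le\tfrac32\mu(Y),\tag{11}$$
where

- $X$ is the set of $x$ for which the pair $(b,x)$ of Scheme 1 is active;
- $X'$ is the set of $t$ such that $(t,x)$ is active for some $x\in X$;
- $Y$ is the set of $b$ such that $(b,x)$ is active for some $x$ with $1/6\le\mu(A)\le5/6$.

For fixed $t$, admissibility gives
$$\int\#\{u\in N^-(v):u\in S(t,x),\ v\notin S(t,x)\}\,dx\le\Lambda,\tag{12}$$
and the integrand vanishes unless $(t,x)$ is active. In Scheme 2, the law of $(b,x)$ is $\frac32\,d\mu(b)\,dx$ restricted to $1/6\le\mu(A)\le5/6$. This gives the second bound in (11).

In Scheme 1, given $x$, an edge $uv$ is cut with probability zero if $x\notin X$. Otherwise the probability is at most $(F(v)-F(u))_+/(1-8\delta)$, and
$$(F(v)-F(u))_+\le(a_b(v)-a_b(u))_++\big|\{t:u\in S(t,x),\ v\notin S(t,x)\}\big|.$$
Sum over $u$ and integrate over $x\in X$. The first term contributes at most $\Lambda|X|$. By (12), the second contributes at most $\Lambda|X'|$. This proves (11).

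**Neutral vertices.** Call $v$ *neutral* if $\mu(I^-(v)\cup I^+(v))\le K^3\delta$. The neighbours of such a vertex have weight $o(W)$, so $\operatorname{gain}(v)\ge\mathbb E\min(m,1-m)-o(1)$. Thus, up to $o(1)$,
$$\operatorname{gain}_1\ge\tfrac12,\quad\operatorname{cost}_1\le2,\qquad\operatorname{gain}_2\ge\tfrac13,\quad\operatorname{cost}_2\le\tfrac32 .$$

If $s\in I^-(v)$ and $s'\in I^+(v)$, then $\|s-s'\|\le4\delta$. Otherwise we could choose $b,x$ with $s\in A^\circ$ and $s'\in B^\circ$, contradicting Lemma 7. So $v$ is neutral whenever both sets are nonempty.

**Vertices of $T$.** If $v\in T_i$, then $P_i\subseteq I^-(v)\cap I^+(v)$, so $v$ is neutral. Fix $s\in P_i$. A pair $(b,x)$ is active only if $b$ or $x$ is within $2\delta$ of $s$. The bounds on $f$ give $|X|=o(1)$ and $\mu(Y)\le2/3+o(1)$. So $\operatorname{cost}(v)\le1+o(1)$ in both schemes.

**Non-neutral vertices.** Here exactly one of $I^\pm(v)$ is nonempty. The estimates below use only Lemma 7, (b) and (11). They are symmetric under reversing the circle and exchanging $A$ with $B$ and $S$ with $\bar S$. So assume $I^+(v)=\emptyset$.

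Let $\Omega$ be the union of all arcs $A(b,x)$ of $\mu$-measure at least $1/6$ for which $(b,x)$ is active. For each such arc, $A^\circ$ lies in a component of $\mathbb T\setminus I^-(v)$ of measure more than $1/7$. There are at most six such components, so $\mu(\Omega\cap I^-(v))=O(K^2\delta)$. Since $v$ is not neutral, $\mu(\Omega)<1$.

Thus $\Omega$ is a union of $k\geq0$ disjoint open arcs, each of measure at least $1/6$. Call $\Omega$ *large* if one of these arcs, denoted $J$, has $\mu(J)\ge1/2$. There is at most one such arc.

By (11), $\operatorname{cost}_j(v)\le C_j+o(1)$, where
$$C_1=\begin{cases}\Pr_1(A\subseteq J)+|J|&\text{if $\Omega$ is large,}\\0&\text{otherwise,}\end{cases}\qquad C_2=\tfrac32\big(\mu(\Omega)-k/6\big).$$
For $C_1$ we used $X'\subseteq\bar J$. To see this, let $x\in X$ and let $(t,x)$ be active. The arcs $A(t,x)$ and $A(b,x)$ are nested, and the longer one lies in $J$.

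If $v\in S$, it is separated from non-neighbours of weight at least $(\mu(B\cap\Omega)-o(1))W$. If $v\notin S$, then $A^\circ$ misses $I^-(v)$. In that case $A\subseteq\Omega$, and $v$ is separated from non-neighbours of weight at least $(\mu(A)-o(1))W$. So $\operatorname{gain}_j(v)\ge g_j-o(1)$, where
$$g_j=\mathbb E_j\Big[\mu(B\cap\Omega)-\mathbf 1_{A\subseteq\Omega}\big(\mu(B\cap\Omega)-\mu(A)\big)_+\Big].\tag{13}$$

Put $\rho=R-1\ge0$. The next lemma is proved in Section 6.

**Lemma 8.** Let $\Sigma_j=4Rg_j-C_j$. If $\Omega$ is not large, then $\Sigma_1,\Sigma_2\ge0$. If $\Omega$ is large, then $\Sigma_2\ge1/15$, and $\Sigma_1\ge1/5-3\rho$ provided $\rho\le1$.

### Proof of Theorem 2

For any two vertices,
$$1\ge w(u)w(v)+(1-w(u))w(v)+(1-w(v))w(u).$$
Sum this over the non-edges across the cut. Since the vertices of $T$ are neutral,
$$\mathbb E\gamma(S,\bar S)\ge W^2\big(\mathbb E[m(1-m)]-o(1)\big)+W\sum_v(1-w(v))\operatorname{gain}(v).$$
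By (c) and the cost bound on $T$,
$$r^2\,\mathbb Ee(S)=L\sum_v\operatorname{cost}(v)\le(1+o(1))\frac WR\Big(W+\sum_v(1-w(v))\operatorname{cost}(v)\Big).$$
As $W\le n$, inequality (10) follows once we have
$$4R\,\mathbb E[m(1-m)]-1\ge0\quad\text{and}\quad4R\operatorname{gain}(v)-\operatorname{cost}(v)\ge-o(R)\ \text{ for all }v.$$
Omitting the $o(R)$ terms, our lower bounds for these quantities are as follows.

| | Scheme 1 | Scheme 2 |
|---|---|---|
| $4R\,\mathbb E[m(1-m)]-1$ | $\rho$ | $(23\rho-4)/27$ |
| $v$ neutral | $2\rho$ | $4\rho/3-1/6$ |
| $\Omega$ not large | $0$ | $0$ |
| $\Omega$ large | $1/5-3\rho$ (if $\rho\le1$) | $1/15$ |

If $\rho\ge4/23$, the last column is nonnegative and we use Scheme 2. Otherwise we mix the schemes in the ratio $(4-23\rho):27\rho$. The weighted row sums are
$$0,\qquad\rho\,(7/2-10\rho),\qquad0,\qquad69\rho^2-14.8\rho+0.8 .$$
All are nonnegative, the last because $14.8^2<4\cdot69\cdot0.8$. This proves (10), and hence Theorem 2. ∎

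## 6. Proof of Lemma 8

For positive $H$, Cauchy–Schwarz and the definition of $R$ give
$$R\int H\,dx\ge\Big(\int\frac{d\mu}H\Big)^{-1}.\tag{14}$$
The lemma is trivial if $\Omega$ is empty, so assume $k\ge1$.

### Scheme 1

Only large $\Omega$ needs an argument. We have $\Sigma_1+4\ge\int H\,dx$, where
$$H(x)=4R\mu(B\cap J)-\mathbf 1_{A\subseteq J}-\mathbf 1_{x\in J}+4 .$$
Parametrise the circle by $\mu$-length $y$, so that the complement of $J$ is $[0,p]$. Put $q=1/2-p$. On the four intervals
$$[-q,0],\qquad[-\tfrac12,-q],\qquad[0,p],\qquad[p,\tfrac12],$$
the function $H$ equals, respectively,
$$4Rq+2,\qquad4R|y|+3,\qquad4R(q+y)+4,\qquad2R+3 .$$
Put $z=4Rq$, which lies in $[0,4]$ when $\rho\le1$. Then
$$\Phi:=4R\int\frac{d\mu}H=\frac z{z+2}+\ln\frac{2R+3}{z+3}+\ln\frac{2R+4}{z+4}+\frac z{2R+3}.$$
Apply $\ln(1+t)\ge2t/(2+t)$ with $t=z/3$ and $t=z/4$, and bound the last term by $z/5$. This gives
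$$\Phi\le\ln\frac{(5+2\rho)(6+2\rho)}{12}+\frac{z(2-z)(4-z)(z+7)}{5(z+2)(z+6)(z+8)} .$$

The last fraction is at most $1/30$. It is nonpositive for $2\le z\le4$. For $z\le2$, use $(z+7)/(z+8)\le9/10$ and
$$27z(2-z)(4-z)\le5(z+2)(z+6).$$
On $[0,1]$ the right side exceeds the left by at least $140z^2-176z+60>0$. On $[1,2]$ the left side is at most $81$ and the right side is at least $105$.

Hence $\Phi\le\ln\frac52+\frac{11}{15}\rho+\frac1{30}\le0.95+0.75\rho$. By (14),
$$\Sigma_1\ge4/\Phi-4\ge4(1-\Phi)\ge1/5-3\rho .$$

### Scheme 2

Rescale by putting $\nu=6\mu$, so that now $m=\nu(B)$ is uniform in $[1,5]$. Let $p=6-\nu(\Omega)$. Then $C_2=(6-p-k)/4$. For $z\le5$,
$$\Psi(z):=\mathbb E(m-z)_+=\frac{(5-z)^2-(1-z)_+^2}8 .$$

Let $\Gamma(x)$ be six times the conditional expectation, given $x$, of the bracket in (13). When $A\subseteq\Omega$, we have $\nu(B\cap\Omega)-\nu(A)=2m-p-6$. Therefore
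$$\Gamma(x)\ge\Gamma^*(x):=\mathbb E[\nu(B\cap\Omega)\mid x]-c,\qquad c=\mathbb E(2m-p-6)_+=\frac{(4-p)_+^2}{16}.$$
Moreover $\Psi(p)-c\le\Gamma^*\le3-c$. By (14),
$$4Rg_2\ge4/Z,\qquad\text{where }Z=\int d\nu/\Gamma .$$

**Case 1: $k\ge2$.** Put $q=4-p\in[0,4]$. Then
$$\Sigma_2\ge\frac23(\Psi(p)-c)-\frac q4=\frac{(q-1)^2+1-2(q-3)_+^2}{24}>0 .$$
If $\Omega$ is large, then $q\ge2$, and this expression is at least $1/12$.

**Case 2: $k=1$ and $p\le2$.** The quantity $\Psi(p)-c$ equals $2-p/2-p^2/16$ for $p\le1$, and $(34-12p+p^2)/16$ for $1\le p\le2$. In both ranges it is at least $\alpha:=2-7p/12$. Also $\omega:=3-c\ge2+3p/8$.

The function $\Gamma^*$ takes values in $[\alpha,\omega]$, and its $\mu$-average is $\omega-p/2$. Averaging $1/\Gamma^*\le(\alpha+\omega-\Gamma^*)/(\alpha\omega)$ gives
$$\frac4Z\ge\frac{2\alpha\omega}{3(\alpha+p/2)}\ge\frac{(16+3p)(24-7p)}{12(24-p)}\ge\frac{16-3p}{12}=C_2+\frac1{12}.$$
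The last inequality reduces to $24p(2-p)\ge0$.

**Case 3: $k=1$ and $p\ge2$.** Put $d=5-p\in[0,3]$. Then $\Omega$ is an arc of $\nu$-length $d+1$, and $C_2=d/4$. We may assume $d>0$. It suffices to show that $dZ\le16$, and that $dZ\le14$ when $\Omega$ is large, that is, when $d\ge2$. The latter gives $\Sigma_2\ge d/28\geq1/14$.

Write $Z=Z_{\rm in}+Z_{\rm out}$, according to whether $x\in\Omega$. We use the following fact. If $\sqrt H$ is positive and concave on an interval of length $l$, and $H$ has endpoint values $H_0,H_1$, then comparison with the chord gives
$$\int1/H\le l/\sqrt{H_0H_1}.\tag{15}$$

First let $x\in\Omega$ lie at $\nu$-distance $s\in[0,d+1]$ before the end of $\Omega$. Then
$$\Gamma^*=\mathbb E\min(m,s)+\mathbb E(m-p-s)_+-c .$$
At $s=0$ this equals $d^2/8-(d-1)_+^2/16\ge7d^2/72$. Its derivative in $s$ is $\Pr(s<m<s+p)\ge(4-d)/4$. So $\Gamma$ lies above the linear function with endpoint values $7d^2/72$ and
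$$\lambda(d)=1+3d/4-11d^2/72 .$$
By (15),
$$dZ_{\rm in}\le(d+1)\sqrt{\frac{72}{7\lambda(d)}} .$$

Next let $x\notin\bar\Omega$ lie at $\nu$-distance $5-z$ before the start of $\Omega$, where $d\le z\le5$. The subtracted term in (13) vanishes, so
$$\Gamma=\mathbb E\min\big((m+z-5)_+,\,d+1\big).$$
This is a quarter of the area of $\{(m,y)\in[1,5]\times[0,d+1]:y\le m+z-5\}$. By the Brunn–Minkowski inequality, $\sqrt\Gamma$ is concave in $z$. The endpoint values of $\Gamma$ are $d^2/8$ and $3-(4-d)^2/8$. So (15) gives
$$dZ_{\rm out}\le\frac{8(5-d)}{\sqrt{24-(4-d)^2}} .$$

For $d\le1$ we use a different estimate. We have $8\Gamma=z^2$ on $[d,1]$. On $[1,5]$, replacing $d+1$ by $1$ gives
$$8\Gamma\ge2z-1-(z-4)_+^2\ge(7z-3)/4.$$
Hence $dZ_{\rm out}\le8(1-d)+\frac{32}7d\ln8\le9.51$.

Collecting these bounds gives the following table.

| Range | $dZ_{\rm in}\le$ | $dZ_{\rm out}\le$ | $dZ\le$ |
|---|---|---|---|
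| $0<d\le1$ | $6.42$ | $9.51$ | $16$ |
| $1\le d\le2$ | $2.54(d+1)$ | $2.07(5-d)$ | $14$ |
| $2\le d\le3$ | $2.35(d+1)$ | $1.79(5-d)$ | $13$ |

This proves Lemma 8. ∎

## 7. Proof of Theorem 3

Let $G$ be $3$-free. As in [1, 2, 3], we separate the out-neighbours of a vertex from its in-neighbours and count triples. The new ingredients are the following inequality and a biased placement of the non-neighbours.

Let $p(x,z)$ be the number of vertices $y$ with $x\to y\to z$. For a non-edge $e=xz$, put $q(e)=\sqrt{p(x,z)p(z,x)}$. Let $t_i$ be the number of vertex triples containing exactly $i$ non-edges.

**Lemma 9.** $\sum_eq(e)\le\gamma+t_2+\frac32t_3$.

*Proof.* For a non-edge $f=yw$, let $h(f)$ be half the number of vertices that form a non-edge with $y$ or with $w$. This count includes $y$ and $w$. Then $\sum_fh(f)=\gamma+t_2+\frac32t_3$.

Form an auxiliary graph on the non-edges by joining the two diagonals of each directed $4$-cycle. For a non-edge $e=xz$, put
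$$Y=N^+(x)\cap N^-(z),\qquad Y'=N^+(z)\cap N^-(x).$$
Since $G$ is $3$-free, these sets are disjoint and have no edges between them. So $e$ has degree $|Y||Y'|=q(e)^2$ in the auxiliary graph, and each of its neighbours $f$ satisfies $h(f)\ge(|Y|+|Y'|)/2\ge q(e)$.

Summing over the edges $ef$ of the auxiliary graph,
$$\sum_fh(f)\ge\sum_{ef}\Big(\frac{q(e)}{q(f)^2}+\frac{q(f)}{q(e)^2}\Big)\ge\sum_{ef}\Big(\frac1{q(e)}+\frac1{q(f)}\Big)=\sum_eq(e).\qquad∎$$

Let $c=(2\sqrt{10}-4)/3$, so that $\frac34c^2=2(1-c)$. By (1) and induction, it suffices to find a cut with $e(S)\le c\,\gamma(S,\bar S)$ when $n\geq2$. We may assume that every vertex has an in-neighbour and an out-neighbour, since otherwise some cut has $e(S)=0$.

Orient each non-edge as $x\Rightarrow z$ so that $p(x,z)\ge p(z,x)$. For each vertex $v$, define a random cut $S_v$ that contains $N^+(v)$ and avoids $N^-(v)$. Place the other vertices independently. Include $v$ with probability $1/2$. Include a non-neighbour $z$ with probability $1-c/2$ if $v\Rightarrow z$, and with probability $c/2$ otherwise. We show that
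$$\Sigma=\sum_v\mathbb E\big[c\,\gamma(S_v,\bar S_v)-e(S_v)\big]\ge0 .$$

Expand each summand over pairs of vertices. The pairs containing $v$ itself contribute $c\gamma\ge2(1-c)\gamma$ in total. Group the remaining terms by the triple consisting of $v$ and the pair.

- **No non-edge.** The triple is transitive and contributes $0$.

- **One non-edge.** The contribution is $0$ unless the triple is a path $x\to y\to z$. A path contributes $c-\Pr(z\notin S_x)-\Pr(x\in S_z)$. This is $0$ if $x\Rightarrow z$, and $-2(1-c)$ otherwise. So these triples contribute at least $-2(1-c)\sum_eq(e)$ in total.

- **Two non-edges.** Let $a\to b$ be the edge and $u$ the third vertex. Put $s=\Pr(a\in S_u)$ and $t=\Pr(b\notin S_u)$. The contribution is $c(s+t)-st$. Since $c/2\le s,t\le1-c/2<c$, it is at least $\frac34c^2=2(1-c)$.

- **Three non-edges.** The cut of each vertex separates the other two with probability at least $c(1-c/2)$. The contribution is at least $3c^2(1-c/2)>3(1-c)$.

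By Lemma 9,
$$\Sigma\ge2(1-c)\Big(\gamma+t_2+\tfrac32t_3-\sum_eq(e)\Big)\ge0 .$$
So some outcome of some $S_v$ is the required cut. ∎
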